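\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\p{\partial}
\def\vphi{\varphi}
\def\eps{\varepsilon}
\def\om{\omega}
\def\Om{\Omega}
\def\fX{\mathfrak X}
\def\fM{\mathfrak M}
\def\fD{\mathfrak D}
\def\R{\mathbb R}
\DeclareMathOperator{\tr}{tr}

\title[Geodesics between K\"ahler cone metrics]{A short construction of geodesics between K\"ahler cone metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calamai and Zheng proved that two $C^3_\b$ K\"ahler cone metrics with cone angles less than $\pi$ and a one-sided Ricci bound are joined by a unique $C^{1,1}_\b$ geodesic, which is a limit of $C^{2,\a}_\b$ approximate geodesics. We give a short proof that needs no Ricci bound. The uniform estimate comes from the maximum principle with a single barrier. The regularity of the approximate geodesics comes from one oscillation lemma, which applies in the interior, on the divisor and on the boundary.
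\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(X,\om_0)$ is a compact connected K\"ahler manifold of dimension $n$, and $dd^c=\frac{\sqrt{-1}}2\p\bar\p$. Geodesics of the Mabuchi--Semmes--Donaldson metric on the space of K\"ahler potentials solve a homogeneous complex Monge--Amp\`ere equation. Chen \cite{Ch} found solutions with bounded complex Hessian, and Darvas and Lempert \cite{DL} showed that this Hessian need not be continuous. Calamai and Zheng \cite{CZ} carried Chen's theorem over to metrics with cone singularities. Our purpose is to give a short proof of their result.

\begin{defn}
Let $D$ be a disjoint union of smooth hypersurfaces $V_i=\{s_i=0\}$, let $0<\b_i<\frac12$, and put $M=X\setminus D$. The \emph{model metric} is
\[
\om=\om_0+\delta_0\sum_i dd^c|s_i|^{2\b_i},\qquad \delta_0>0\text{ small}.
\]
The space $\mathcal H^3_\b$ consists of the $\vphi\in C^3_\b$ for which $\om_\vphi=\om+dd^c\vphi$ is a \emph{cone metric}, that is, uniformly equivalent to $\om$ on $M$. The space $\mathcal H_C$ is the subset where the Ricci curvature of $\om_\vphi$ is bounded above, or the subset where it is bounded below.
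\end{defn}

The function spaces are recalled in Section \ref{space}. Put $N=n+1$ and $R=[0,1]\times S^1$, and choose a holomorphic coordinate $z^N$ on $R$ so that $t=2\operatorname{Re}z^N$ is the coordinate on $[0,1]$. Write $\fX=X\times R$, $\fM=M\times R$ and $\fD=D\times R$. Functions on $\fX$ are always $S^1$-invariant, so $\p_N=\p_{\bar N}=\p_t$. Set
\[
\Om=\om+dd^c(t^2/2),\qquad h_\vphi=\om+dd^c\vphi\quad\text{on }\fM .
\]
We study the Dirichlet problem
\begin{equation}\label{eq}
h_\vphi^N=\eps\,\Om^N,\quad h_\vphi\ge0\quad\text{on }\fM,\qquad
\vphi|_{t=0}=\vphi_0,\quad\vphi|_{t=1}=\vphi_1 .
\end{equation}
Where $\om_{\vphi(t)}>0$, the equation reads $(\ddot\vphi-|\p\dot\vphi|^2_{\om_\vphi})\,\om_\vphi^n=\eps\,\om^n$. A solution is an \emph{approximate geodesic} if $\eps>0$. It is a \emph{$C^{1,1}_\b$ cone geodesic} if $\eps=0$, $\vphi\in C^{1,1}_\b$ and the equation holds almost everywhere.

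\begin{thm}\label{main}
Let $\vphi_0,\vphi_1\in\mathcal H^3_\b$ (for instance, $\vphi_0,\vphi_1\in\mathcal H_C$), and let $0<\a<1$.
\begin{enumerate}
\item For $0<\eps\le1$, problem \eqref{eq} has a unique solution $\vphi^\eps\in C^{2,\a}_\b(\fX)$. Its $C^{1,1}_\b$ norm is bounded independently of $\eps$.
\item There is a unique $C^{1,1}_\b$ cone geodesic $\vphi$ from $\vphi_0$ to $\vphi_1$. As $\eps\to0$, we have $\vphi^\eps\to\vphi$ in $C^{1,\a}_\b$ and weakly-$*$ in $C^{1,1}_\b$, and $0\le\vphi-\vphi^\eps\le C\eps^{1/N}$.
\end{enumerate}
\end{thm}

For endpoints in $\mathcal H_C$ this is the main theorem of \cite{CZ}. We comment on how the two statements correspond.

\begin{rem}
Theorem 1.1 of \cite{CZ} speaks of a limit in the $C^{1,1}_\b$ norm. Its proof gives a uniform $C^{1,1}_\b$ bound and convergence in $C^{1,\a}_\b$, as in (2). Convergence in norm is false in general. Indeed, take smooth endpoints on a manifold $Y$ whose geodesic has no continuous complex Hessian on $Y\times R$ \cite[Theorem 1.1]{DL}. Pull them back to $Y\times\mathbb P^1$, with a model cone metric on $\mathbb P^1$. The pull-backs lie in $\mathcal H_C$, and by uniqueness their cone geodesic is the pull-back of the one on $Y$. A limit in norm would have continuous complex Hessian on $\fM$.

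Likewise, the forms $\om_{\vphi(t)}$ of the geodesic are only shown to be semipositive, here and in \cite{CZ}. Along geodesics between cone metrics they can degenerate \cite[Theorem C]{XY}.
\end{rem}

\begin{rem}
In \cite[(6.1)]{CZ} the approximate equation has right-hand side $\eps\,\Om_1^N$, where $\Om_1$ is an auxiliary cone metric on $\fX$ with the given boundary values. Equation \eqref{eq} is that equation with $\Om_1=h_{\vphi^1}$, the solution for $\eps=1$, in place of the explicit $\Om_1$ built there. This normalization is the one used in \cite{Ch,Z}.
\end{rem}

The closest later work is that of Zheng \cite{Z}, who treats all cone angles by smoothing and obtains weighted bounds for the time derivatives. Aleyasin and Chen \cite{AC} work relative to a smooth reference metric.

The proof below is shorter than that of \cite{CZ} for three reasons. First, the continuity method moves the boundary values, so the curvature of the endpoints and of $\Om_1$ never enters. Second, we bound the spatial Laplacian first. The gradient bound then follows from potential theory in one complex variable, and no nonlinear gradient estimate is needed. Third, we only ask for equicontinuity of the complex Hessian at each point. This is supplied by Lemma \ref{osc}, which replaces both the conical Evans--Krylov estimate and Krylov's boundary estimate.

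Many of the ingredients are known. The spatial Laplacian estimate is He's version \cite{He} of Yau's, also used in \cite{Z}. The barrier is of the type used by Guan \cite{Gu} and Chen \cite{Ch}. Lemma \ref{model} is in Brendle \cite{Br}, and Lemma \ref{mp} is a variant of a device of Jeffres \cite{J}. Lemma \ref{osc} adapts the Green function method of Hildebrandt and Widman \cite{HW}. Tian \cite{Ti} proved integral third order estimates for cone metrics, and Yin and Zheng \cite{YZ} used the system \eqref{second} below; for other proofs of the interior estimate see \cite{GP,CW}. The quotient in Section \ref{bdy} is Krylov's \cite{Kr}, and trading a weight $t^2$ for two extra dimensions is a classical device.

We use no result of \cite{CZ}, and no existence or regularity theorem for Monge--Amp\`ere equations on cones. Apart from classical elliptic theory and the weak continuity of the Monge--Amp\`ere operator, we quote only Donaldson's linear theory without boundary, on which \cite{CZ} also relies.

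Section \ref{space} fixes the notation. Section \ref{apriori} proves the estimate that is uniform in $\eps$. Section \ref{solve} proves Theorem \ref{main}, using the linear results of Section \ref{linear}.

\section{The space of K\"ahler cone metrics}\label{space}

Near $p\in V_i$ write $\b=\b_i$ and take holomorphic coordinates $(z^1,z')$ with $V_i=\{z^1=0\}$. Put
\[
w^1=(z^1)^\b=re^{\sqrt{-1}\b\theta},\qquad w^j=z^j\quad(2\le j\le N).
\]
Components and derivatives are taken in these locally defined holomorphic coordinates, in which the flat cone metric is Euclidean. In the single-valued real coordinates $(\xi,z')$, where $\xi=re^{\sqrt{-1}\theta}$, that metric is $dr^2+\b^2r^2d\theta^2+|dz'|^2$. It is uniformly equivalent to $\om$ and to $|d\xi|^2+|dz'|^2$.

A component of a $(1,0)$- or $(1,1)$-form is \emph{twisted} if exactly one of its indices is $1$. It is multiplied by $e^{\pm2\pi\sqrt{-1}\b}\ne1$ on going around $D$. So on a circle $\Gamma$ along which only $\theta$ varies, a twisted component $a$ satisfies
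\begin{equation}\label{twist}
\sup_\Gamma|a|\le C\int_\Gamma|\nabla a| .
\end{equation}
A form is \emph{parallel} if its components are constant and the twisted ones vanish. Around a point off $D$ we use an ordinary chart disjoint from $D$, in which nothing is twisted.

Following \cite{Do,CZ}, a function is in $C^\a_\b$ if it is $\a$-H\"older in $(\xi,z',t)$, up to the boundary. A form is in $C^\a_\b$ if its components in the single-valued coframe $e^{-\sqrt{-1}\b\theta}dw^1,dw^2,\dots,dw^N$ are, and the twisted ones vanish on the divisor. Its value at $p$ is then a parallel form in the chart at $p$. Donaldson's condition $\a<\b^{-1}-1$ holds automatically. The spaces $C^{1,\a}_\b$, $C^{2,\a}_\b$ and $C^{1,1}_\b$ consist of continuous functions with finite norms
\begin{gather*}
\|u\|_{1,\a}=\|u\|_\a+\|\p u\|_\a,\qquad \|u\|_{2,\a}=\|u\|_{1,\a}+\|dd^cu\|_\a,\\
\|u\|_{1,1}=\operatorname*{ess\,sup}_{\fM}\,(|u|+|\p u|_\Om+|dd^cu|_\Om).
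\end{gather*}
Finally, $u\in C^{2,\a}_\b(X)$ is in $C^3_\b$ if the components of $dd^cu$ have bounded first derivatives. By \eqref{twist} and Lemma \ref{grad} below, this does not depend on $\a$.

\begin{lem}\label{model}
The components $g_{j\bar k}$ of $\om$ have bounded derivatives $\p_lg_{j\bar k}$ and $\p_l\p_{\bar m}g_{j\bar k}$. In particular $\om$ has bounded curvature.
\end{lem}

\begin{proof}
A local potential of $\om$ is $\rho_0(z)+\rho_1(z)|w^1|^2$, with $\rho_0,\rho_1$ smooth. So $g_{j\bar k}$ is a smooth function of the holomorphic functions $w^1$, $(w^1)^{1/\b}$, $(w^1)^{1/\b-1}$ and $z'$. These have bounded first derivatives, because $1/\b>2$. As they are holomorphic, their second derivatives do not occur in $\p\bar\p g_{j\bar k}$.
\end{proof}

In the same way, smooth functions on $X$ and the functions $|s_i|^{2\b_i}$ belong to $C^3_\b$. Thus potentials may be measured from either $\om$ or $\om_0$, and we may use smooth cut-off functions freely.

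\begin{lem}\label{grad}
Let $u$ be continuous on $X$ and $C^2$ on $M$, or let $u\in C^{2,\a}_\b(\fX)$. Then for every $\a'<1$,
\[
\|u\|_{1,\a'}\le C_{\a'}\sup(|u|+|dd^cu|).
\]
\end{lem}

\begin{proof}
On $\fX$ the derivatives $\ddot u$ and $\p_k\dot u$ are components of $dd^cu$, so it suffices to treat $X$. Normalize the supremum to be $1$. Away from $D$ the estimate is classical.

On a disc $z'=\text{const}$, the function $u$ is a bounded harmonic function plus the logarithmic potential of a density bounded by $C|\zeta|^{2\b-2}$. Since $0<2\b<1$, the following integral converges, and scaling gives its value:
\[
\int_{\mathbb C}\bigl|\log|1-z^1/\zeta|\bigr|\,|\zeta|^{2\b-2}\,dA(\zeta)=C|z^1|^{2\b}.
\]
Hence $v=u-u(0,z')$ satisfies $|v|\le C(|z^1|+|z^1|^{2\b})\le Cr^2$.

The function $u(0,\cdot)$ is the uniform limit of $u(z^1,\cdot)$. So it has bounded Laplacian and is bounded in $C^{1,\a'}$, and $v$ has bounded flat Laplacian. Interior estimates on Euclidean balls of radius $\b r$ in the coordinates $w$ give $|\nabla v|\le Cr$ and $[\nabla v]_{\a'}\le Cr^{1-\a'}$ on those balls. These two bounds imply the claim.
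\end{proof}

For a positive form $h$ on $\fM$ write $L_hv=h^{j\bar k}v_{j\bar k}$. For $U\subset X$ open, call $v$ \emph{admissible on $U\times R$} if it is bounded and continuous on $(\overline U\setminus D)\times R$, and locally in $W^{2,q}$ for all $q<\infty$ in the interior of this set.

\begin{lem}\label{mp}
Let $h$ be measurable and uniformly equivalent to $\Om$. If $v$ is admissible on $U\times R$ and $L_hv\ge0$ almost everywhere, then $v\le\sup_{\p(U\times R)\setminus\fD}v$.
\end{lem}

\begin{proof}
The function $\psi=\sum_i\log|s_i|^2+Kt^2$ has $L_h\psi\ge0$ on $\fM$ for large $K$, and tends to $-\infty$ at $\fD$. Apply Aleksandrov's maximum principle \cite[Theorem 9.1]{GT} to $v+\delta\psi$ and let $\delta\to0$.
\end{proof}

\section{A priori estimates}\label{apriori}

Fix $\Lambda$ such that
\begin{equation}\label{data}
|\vphi_i|\le\Lambda,\qquad\Lambda^{-1}\om\le\om_{\vphi_i}\le\Lambda\om,\qquad|\nabla^\om\om_{\vphi_i}|\le\Lambda\qquad(i=0,1).
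\end{equation}
Let $0<\eps\le1$, and let $\vphi\in C^{2,\a}_\b$ solve \eqref{eq}. Then $h=h_\vphi$ is uniformly equivalent to $\Om$, and $\vphi$ is smooth in the interior of $\fM$ by elliptic regularity. In this section the constants $c,C>0$ do not depend on $\eps$, and depend on the endpoints only through $\Lambda$.

Write $L=L_h$ and $\Theta=\tr_h\Om$. Since $h^N\le\Om^N$, we have $\Theta\ge1$. In a chart the equation is $\log\det h=F$, where $F=\log\eps+\log\det g$. The function $F$ is independent of $t$, and $\p F$ and $dd^cF$ are bounded by Lemma \ref{model}. Differentiating twice gives
\begin{equation}\label{second}
Lh_{k\bar l}=h^{i\bar\nu}h^{\mu\bar j}\,\p_kh_{i\bar j}\,\p_{\bar l}h_{\mu\bar\nu}+F_{k\bar l}.
\end{equation}

\subsection{$L^\infty$ estimate and the barrier}
Put
\[
\ell=(1-t)\vphi_0+t\vphi_1,\qquad\underline\vphi=\ell-Kt(1-t),\qquad b=\vphi-\underline\vphi .
\]
The form $\underline h=h_{\underline\vphi}$ has spatial block $\om_\ell\ge\Lambda^{-1}\om$, bounded mixed entries $\p_k(\vphi_1-\vphi_0)$, and last entry $2K$. Take $c=1/(2\Lambda)$, and fix $K$ so large that $\underline h-c\Om$ is positive and $(\underline h-c\Om)^N\ge\Om^N$.

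\begin{lem}\label{zero}
We have $Lb\le-c\,\Theta$ and $0\le b\le Kt(1-t)$.
\end{lem}

\begin{proof}
By the inequality of arithmetic and geometric means, $\tr_h(\underline h-c\Om)\ge N$. Hence $Lb=N-\tr_h\underline h\le-c\,\Theta$, and Lemma \ref{mp} gives $b\ge0$. Since $\vphi$ is convex in $t$, we have $\vphi\le\ell$.
\end{proof}

\begin{lem}\label{barrier}
Let $U'\Subset U\subset X$ be open. Let $v$ be admissible on $U\times R$, with $0\le v\le1$ and $Lv\ge-\Theta$. Then
\[
v\le\sup_{U\times\{t=0\}}v+C_{U,U'}\,t\qquad\text{on }(U'\setminus D)\times R .
\]
\end{lem}

\begin{proof}
Take a smooth $\chi\ge0$ on $X$ that equals $0$ on $U'$ and $1$ outside $U$. Then $L\chi\le C\Theta$ and $Lt=0$. So $L(v-\chi-t-C'b)\ge0$ for large $C'$. On the boundary of $U\times R$ this function is at most $\sup_{t=0}v$. Now use Lemma \ref{mp} and $b\le Kt$.
\end{proof}

\subsection{Spatial Laplacian estimate}

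\begin{prop}\label{lap}
The spatial trace $T=\tr_\om\om_{\vphi(t)}$ satisfies $T\le C$. Consequently the spatial gradient of $\vphi$ is bounded.
\end{prop}

\begin{proof}
Compute at a point, in normal coordinates for $\om$. Since $\p_kh_{i\bar j}=\p_ih_{k\bar j}$, the quadratic term of \eqref{second} with $l=k$ is at least $|\p h_{k\bar k}|_h^2/h_{k\bar k}$. By Cauchy--Schwarz, the sum of these terms over $k\le n$ is at least $|\p T|_h^2/T$. The curvature of $\om$ is bounded, so
\[
LT\ge|\p T|^2_h/T-C-C\,T\Theta .
\]
As $T\Theta\ge h_{1\bar1}h^{1\bar1}\ge1$, we get $L\log T\ge-C\Theta$. Hence $L(\log T-C'b)\ge0$ for large $C'$, and Lemma \ref{mp} bounds $T$. For the gradient, apply Lemma \ref{grad} on each slice $t=\text{const}$.
\end{proof}

\subsection{Boundary Hessian estimate}

\begin{prop}\label{c11}
We have $h\le C\Om$ and $\|\vphi\|_{1,1}\le C$.
\end{prop}

\begin{proof}
Let $u=\vphi-\vphi_0$, and work on $U\times R$ for a chart $U$ of $X$. Differentiating the equation once, for $k\le n$, gives
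\begin{equation}\label{first}
Lu_k=F_k-h^{i\bar j}\p_k(\om_{\vphi_0})_{i\bar j},\qquad\text{so}\qquad|Lu_k|\le C\Theta .
\end{equation}
Here $u_k$ is locally in $W^{2,q}$, because $dd^c\vphi_0$ is locally Lipschitz.

The function $v=(|u_k|^2+\delta^2)^{1/2}$ is single-valued and equals $\delta$ at $t=0$. It is bounded by Proposition \ref{lap}, and $Lv\ge-|Lu_k|$ by convexity. Apply Lemma \ref{barrier} to a multiple of $v$ and let $\delta\to0$. On any $U'\Subset U$ we obtain
\begin{equation}\label{linear-growth}
|u_k|\le Ct .
\end{equation}
So $|\dot\vphi_k|\le C$ at $t=0$, and by symmetry at $t=1$. The equation then gives
\[
\ddot\vphi=|\p\dot\vphi|^2_{\om_{\vphi_i}}+\eps\,\om^n/\om_{\vphi_i}^n\le C\qquad\text{at }t=i\in\{0,1\}.
\]
By \eqref{second} with $k=l=N$ we have $L\ddot\vphi\ge0$, so $\ddot\vphi\le C$ everywhere. Thus $\tr_\Om h=T+\ddot\vphi\le C$. Lemmas \ref{zero} and \ref{grad} finish the proof.
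\end{proof}

\section{Solving the geodesic equation}\label{solve}

\subsection{Existence}
Fix $\eps\in(0,1]$. For $\tau\in[0,1]$ consider \eqref{eq} with endpoints $\tau\vphi_0,\tau\vphi_1$. These satisfy \eqref{data} with the same $\Lambda$. At $\tau=0$ there is the solution $\frac\eps2t(t-1)$.

The set of $\tau$ with a $C^{2,\a}_\b$ solution is open by the implicit function theorem. Indeed, the derivative of $v\mapsto\log(h_{\tau\ell+v}^N/\Om^N)$ is $L$, which is invertible on functions with zero boundary values by Proposition \ref{iso}. The set is closed by Proposition \ref{holder} and the Arzel\`a--Ascoli theorem. So $\vphi^\eps$ exists.

By Proposition \ref{c11} and Lemma \ref{grad}, a sequence $\vphi^{\eps_j}$ with $\eps_j\to0$ converges in $C^{1,\a}_\b$, and weakly-$*$ in $C^{1,1}_\b$, to some $\vphi$. The Monge--Amp\`ere operator is weakly continuous under uniform convergence of continuous plurisubharmonic functions \cite{BT}. On those with bounded complex Hessian it is the pointwise determinant. Hence $\vphi$ is a $C^{1,1}_\b$ cone geodesic.

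It remains to prove Proposition \ref{holder} and uniqueness. In the next three subsections constants may depend on $\eps$, so $C^{-1}\Om\le h\le C\Om$. We say that \emph{$h$ is equicontinuous at $p\in\fX$} if for each $\sigma>0$ we have $|h-h(p)|\le\sigma$ on a neighbourhood of $p$ that depends only on $p,\sigma,\eps,\Lambda$ and $(X,\om)$.

\subsection{Interior equicontinuity}
Let $B_\rho$ be the ball of radius $\rho$ about the origin of $\R^m$, $m\ge3$. We quote two facts about an operator $\p_i(a^{ij}\p_j)$ with symmetric, measurable, uniformly elliptic coefficients.
\begin{itemize}
\item Its Green function on $B_{1/2}$ with pole $0$ is at least $c|x|^{2-m}$ on $B_{1/4}$ \cite{LSW}.
\item Nonnegative weak subsolutions satisfy $\sup_{B_\rho}v\le C\rho^{-m}\int_{B_{2\rho}}v$ \cite[Theorem 4.1]{HL}.
\end{itemize}

Let $\Sigma\subset\R^m$ be a finite union of linear subspaces of codimension at least two. Let $\gamma$ be a smooth Riemannian metric on $B_1\setminus\Sigma$ with eigenvalues in $[\lambda^{-1},\lambda]$. Let $Q$ be a vector-valued $C^1$ function on $B_1\setminus\Sigma$ with $|Q|\le\lambda$. We allow some components of $Q$ to be twisted around the axis $\{x_1=x_2=0\}$, which must then lie in $\Sigma$. Let $A_\rho$ be the mean of $Q$ over $B_\rho$, with the twisted components replaced by zero.

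\begin{lem}\label{osc}
Suppose that for each $A=A_\rho$ there is a function $v_A$, locally in $W^{2,q}$ on $B_1\setminus\Sigma$ for all $q<\infty$, such that
\[
\lambda^{-1}|Q-A|^2\le v_A\le\lambda\bigl(|Q-A|^2+|x|\bigr),\qquad
\Delta_\gamma v_A\ge\lambda^{-1}|\nabla Q|^2 .
\]
Then for each $\delta<1/64$ there is an $A=A_\rho$ with
\[
|Q-A|^2\le C(m,\lambda,\b)/|\log\delta|\qquad\text{on }B_\delta\setminus\Sigma .
\]
\end{lem}

\begin{proof}
The set $\Sigma$ has zero capacity: there are cut-off functions that vanish near $\Sigma$, tend to $1$, and have Dirichlet energy tending to $0$. Since $v_A$ is bounded, Caccioppoli's inequality with these cut-offs shows that $v_A\in W^{1,2}_{\rm loc}(B_1)$, and that its differential inequality holds weakly on $B_1$.

Fix one such $A$. By the maximum principle, the Green potential of $\min(\lambda^{-1}|\nabla Q|^2,k)$ is at most $\sup v_A$. Evaluating at $0$ and letting $k\to\infty$, we get $\int_{B_{1/4}}|x|^{2-m}|\nabla Q|^2\le C$. By Fubini's theorem,
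\[
\int_0^{1/8}\Bigl(\rho^{2-m}\int_{B_{2\rho}}|\nabla Q|^2\Bigr)\frac{d\rho}\rho\le C .
\]
So the bracket is at most $C/|\log\delta|$ for some $\rho\in[\delta,\sqrt\delta]$.

Now take $A=A_{2\rho}$. Apply Poincar\'e's inequality to the untwisted components and \eqref{twist} to the twisted ones. This gives
\[
\rho^{-m}\int_{B_{2\rho}}|Q-A|^2\le C\rho^{2-m}\int_{B_{2\rho}}|\nabla Q|^2\le C/|\log\delta| .
\]
The mean value inequality yields $v_A\le C/|\log\delta|+C\sqrt\delta$ on $B_\rho\supset B_\delta$.
\end{proof}

For a parallel form $A$ and a Hermitian matrix $H$, both with eigenvalues in $[C^{-1},C]$, put
\[
\Phi_A(H)=\tr(A^{-1}H)-\log\det(A^{-1}H)-N .
\]
This is $\sum(\mu_j-\log\mu_j-1)$ over the eigenvalues $\mu_j$ of $A^{-1}H$. So it is comparable to $|H-A|^2$, and its derivative in $H$ is $O(|H-A|)$. The function $\Phi_A(h)$ is single-valued, and by \eqref{second},
\begin{equation}\label{Phi}
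L\Phi_A(h)=A^{k\bar l}Lh_{k\bar l}-LF\ge c|\nabla h|^2-C .
\end{equation}

\begin{prop}\label{int}
The form $h$ is equicontinuous at every interior point $p$ of $\fX$, including those on $\fD$.
\end{prop}

\begin{proof}
Apply Lemma \ref{osc} on a fixed ball about $p$ in the real coordinates $(\xi,z',z^N)$, rescaled to $B_1$. Take $\Sigma=\fD$, $\gamma=h$ and $Q=(h_{j\bar k})$. Since $h$ is K\"ahler, $\Delta_\gamma$ is a constant multiple of $L$. Deleting the twisted entries of a Hermitian matrix preserves bounds on its eigenvalues, so $\Phi_A$ is defined for $A=A_\rho$. By \eqref{Phi}, the function $v_A=\Phi_A(h)+C'(t-t(p))^2$ satisfies the hypotheses for large $C'$. The resulting bound on $|h-A|$ also holds at $p$, by continuity.
\end{proof}

\subsection{Boundary equicontinuity}\label{bdy}

\begin{prop}\label{bd}
The form $h$ is equicontinuous at every boundary point $p$ of $\fX$, including those on $\fD$.
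\end{prop}

\begin{proof}
Assume $t(p)=0$. Let $u=\vphi-\vphi_0$ and $Q=(u_1,\dots,u_n)/t$. This is bounded near $p$ by \eqref{linear-growth}.

We turn $p$ into an interior point by writing $t=|y|$ with $y\in\R^3$. In the $2n+4$ real variables $(\xi,z',\operatorname{Im}z^N,y)$ consider the metric
\[
\gamma=h+t^2g_{S^2}.
\]
It is smooth off $\Sigma=\fD\cup\{y=0\}$, and uniformly equivalent to the Euclidean metric. Since $\Delta_ht=0$, a function $f$ that is independent of the $S^2$ variable satisfies
\[
\Delta_\gamma f=\Delta_hf+\frac2t\langle dt,df\rangle_h=\frac1t\,\Delta_h(tf).
\]
Hence $\Delta_\gamma t\ge c/t$, and $|\Delta_\gamma Q|\le C/t$ by \eqref{first}. So Lemma \ref{osc} applies with $v_A=|Q-A|^2+C't$.

Letting $t\to0$ in its conclusion, we see that the entries $h_{k\bar N}=\dot\vphi_k$, $k\le n$, are equicontinuous at $p$ along the boundary. On the boundary the spatial block of $h$ is $\om_{\vphi_0}$, and $h_{N\bar N}$ is determined by the equation. So, given $\sigma$, we have $|h-h(p)|\le\sigma$ on $U\times\{t=0\}$ for a neighbourhood $U$ that does not depend on the solution.

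By \eqref{Phi}, Lemma \ref{barrier} applies to a multiple of $\Phi_{h(p)}(h)$. It gives $|h-h(p)|^2\le C\sigma^2+C_\sigma t$ on $U'\times R$, which proves the claim.
\end{proof}

\subsection{Schauder estimate}

\begin{prop}\label{holder}
A $C^{2,\a}_\b$ solution of \eqref{eq} satisfies $\|\vphi\|_{2,\a}\le C(\eps,\a,\Lambda)$.
\end{prop}

\begin{proof}
Fix $p\in\fX$ and put $A=h(p)$. By Propositions \ref{int} and \ref{bd}, for each $\sigma>0$ there is a cut-off function $\chi$, independent of the solution and equal to $1$ near $p$, such that $|h-A|\le\sigma$ on its support. The function $b$ vanishes on $\p\fX$, and
\[
L_Ab=\tr_Ah-\tr_A\underline h=\Phi_A(h)+\bigl(N+F-\log\det A-\tr_A\underline h\bigr).
\]
The bracket is bounded in $C^\a_\b$. By Lemma \ref{grad} and Proposition \ref{c11}, $b$ is bounded in $C^{1,\a}_\b$. Moreover, $\Phi_A$ is $C\sigma$-Lipschitz on $\{|H-A|\le\sigma\}$. So Lemma \ref{frozen} gives
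\[
\|\chi h\|_\a\le\|\chi b\|_{2,\a}+C_\chi\le C\|\chi\,\Phi_A(h)\|_\a+C_\chi\le C\sigma\|\chi h\|_\a+C_\chi ,
\]
where $C$ does not depend on $\sigma$. Choose $\sigma$ with $C\sigma\le\frac12$ to bound $\|\chi h\|_\a$. Finitely many of the neighbourhoods on which $\chi=1$ cover $\fX$.
\end{proof}

\subsection{Uniqueness}
Let $v\in C^{1,1}_\b$ have boundary values $\vphi_0,\vphi_1$ and satisfy $h_v\ge0$. Then
\[
(h_v^N-h_{\vphi^\eps}^N)/\Om^N=L_{\tilde h}(v-\vphi^\eps),
\]
where the coefficients of $L_{\tilde h}$ are the mean of the cofactor matrices along the segment from $h_{\vphi^\eps}$ to $h_v$, divided by $\det\Om$. Since $h_{\vphi^\eps}$ is uniformly equivalent to $\Om$, so is $\tilde h$. By Lemma \ref{mp},
\[
h_v^N\le\eps\,\Om^N\ \Longrightarrow\ v\ge\vphi^\eps,\qquad\qquad
h_v^N\ge\eps\,\Om^N\ \Longrightarrow\ v\le\vphi^\eps .
\]
In particular $\vphi^\eps$ is unique.

Now let $\vphi$ be any $C^{1,1}_\b$ cone geodesic with these endpoints, and put $\kappa=\eps^{1/N}$. The first implication applies to $v=\vphi$. The second applies to $v=(1-\kappa)\vphi+\kappa\underline\vphi$, because $h_v\ge\kappa\underline h$. Since $\vphi\le\ell$ by convexity in $t$, we obtain
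\[
0\le\vphi-\vphi^\eps\le\eps^{1/N}(\vphi-\underline\vphi)\le K\eps^{1/N}.
\]
So $\vphi$ is unique and the whole family $\vphi^\eps$ converges to it. This proves Theorem \ref{main}. \qed

\section{Linearized equation}\label{linear}

We quote two results of Donaldson \cite[Theorem 1 and \S4.2]{Do}; see also \cite[\S2]{Br}. Both hold for $0<\a<\min(1,\b^{-1}-1)$.
\begin{itemize}
\item[(D1)] Let $\Delta$ be the Laplacian of $dr^2+\b^2r^2d\theta^2+|dy|^2$ on $\R^2\times\R^{m-2}$, $m\ge3$. Let $v\in W^{1,2}$ have compact support and satisfy $\Delta v=f\in C^\a$ weakly. Then $\p_{y_i}\p_{y_j}v$, $\p_r\p_{y_j}v$ and $r^{-1}\p_\theta\p_{y_j}v$ have $C^\a$ seminorms at most $C[f]_\a$.
\item[(D2)] For a K\"ahler cone metric of class $C^\a_\b$ along a smooth divisor, a weak $W^{1,2}$ solution of $\Delta v=f\in C^\a_\b$ is locally in $C^{2,\a}_\b$.
\end{itemize}
To pass to the boundary by odd reflection, we first arrange that the right-hand side vanishes there.

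\begin{lem}\label{ext}
There is a bounded linear map $E:C^\a_\b(X)\to C^{2,\a}_\b(\fX)$ such that $Ef=0$ for $t\ge\frac12$, and
\[
Ef=0,\qquad dd^cEf=f\,dd^c(t^2/2)\qquad\text{at }t=0 .
\]
\end{lem}

\begin{proof}
By a partition of unity, assume that $f$ is supported in a chart and $\|f\|_\a\le1$. Let $f_t$ be its mollification at scale $t$ in the coordinates $(\xi,z')$. Take a smooth $\eta$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$, and set
\[
\tilde f(\xi,z',t)=f_t\bigl(\eta(r/t)\,\xi,\,z'\bigr).
\]
In a chart away from $D$, simply take $\tilde f=f_t$. Then $|\tilde f-f|\le Ct^\a$, and the derivatives of $\tilde f$ of order $j\ge1$ are $O(t^{\a-j})$. Also $\tilde f$ is independent of $\xi$ where $r\le t$, so each factor $1/r$ that occurs in $dd^c$ or its gradient may be bounded by $1/t$.

Therefore the components of $dd^c(t^2\tilde f/2)-\tilde f\,dd^c(t^2/2)$ are $O(t^\a)$, their gradients are $O(t^{\a-1})$, and the twisted ones vanish near the divisor. A function with gradient $O(t^{\a-1})$ is bounded in the $C^\a$ seminorm up to $t=0$. Let $Ef$ be $t^2\tilde f/2$ times a fixed cut-off function.
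\end{proof}

Let $C^{2,\a}_{\b,\rm Dir}$ be the space of functions in $C^{2,\a}_\b(\fX)$ that vanish on $\p\fX$.

\begin{lem}\label{frozen}
Let $U$ be a chart of $X$, let $U'\Subset U$, and let $A$ be a positive parallel form on $U\times R$. Suppose that $v\in C^{2,\a}_{\b,\rm Dir}$ is supported in $U'\times\{t<1\}$ or in $U'\times\{t>0\}$. Then $\|v\|_{2,\a}\le C\|L_Av\|_\a$, where $C$ depends on $A$ only through upper and lower bounds for its eigenvalues.
\end{lem}

\begin{proof}
Away from $D$ this is classical. By symmetry assume that $v$ is supported in $\{t<1\}$. Subtract $Ef$ from $v$, where $f=(L_Av/A^{N\bar N})|_{t=0}$, after cutting $Ef$ off inside $U$. We may then assume that $L_Av=0$ at $t=0$.

The operator $L_A$ is a positive multiple of the Laplacian of the two-dimensional cone, plus an elliptic operator with constant coefficients in the real variables $(z',t)$. A linear change of these variables that preserves $\{t>0\}$ turns $L_A$ into a multiple of the operator $\Delta$ in (D1). The odd extension of $v$ is then Lipschitz and compactly supported. It solves the equation weakly, and its right-hand side is the odd extension of $L_Av$, which is in $C^\a$.

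Now (D1) bounds every component of $dd^cv$ except $v_{1\bar1}$, and the equation bounds $v_{1\bar1}$. The lower order terms are controlled because the support lies in a fixed compact set.
\end{proof}

\begin{prop}\label{iso}
If $h\in C^\a_\b$ is a positive form on $\fX$, uniformly equivalent to $\Om$, then $L_h:C^{2,\a}_{\b,\rm Dir}\to C^\a_\b$ is an isomorphism.
\end{prop}

\begin{proof}
It is injective by Lemma \ref{mp}. Near each point $p$ apply Lemma \ref{frozen} with $A=h(p)$ to $\chi v$, where the cut-off $\chi$ has such small support that the top order part of $(L_h-L_A)(\chi v)$ can be absorbed. Summing over a finite cover and using Lemma \ref{grad}, we get
\[
\|v\|_{2,\a}\le C\bigl(\|L_hv\|_\a+\|v\|_{1,1}\bigr).
\]
The inclusion $C^{2,\a}_\b\subset C^{1,1}_\b$ is compact, so $L_h$ is semi-Fredholm. Its index is constant along the segment from $h$ to $\Om$. It therefore suffices to show that $L_\Om$ is onto.

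Let $f\in C^\a_\b$. By Lemma \ref{ext}, applied at both ends, we may assume that $f=0$ on $\p\fX$. Extend $f$ as an odd function of $t$ to the closed K\"ahler manifold $X\times(\R/2\mathbb Z)\times S^1$, with the product metric $\Om$. The extension has mean zero, so $L_\Om v=f$ has a unique weak solution of mean zero. It lies in $C^{2,\a}_\b$ by (D2). By uniqueness it is $S^1$-invariant and odd in $t$, so it vanishes at $t=0$ and $t=1$.
\end{proof}

\end{document}
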